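\documentclass[reqno, a4paper, 10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linktocpage=true]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbf R}
\newcommand{\N}{{\mathsf N}_{n,\lambda,p}^{k,\beta}}

\title[A short proof of the optimal HLS inequality]{A short proof of the optimal Hardy--Littlewood--Sobolev inequality on $\R^{n-k}\times\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n>k\geq 0$ and $p,r>1$, Ng\^o, Nguyen, and Nguyen found the exact range of $\lambda$ and $\beta$ in which
\[
\Big|\iint_{\R^n\times\R^{n-k}}\frac{f(x)g(y)}{|x-y|^\lambda|y''|^\beta}\,dx\,dy\Big|
\lesssim\|f\|_{L^p(\R^{n-k})}\|g\|_{L^r(\R^n)},
\]
where $y=(y',y'')\in\R^{n-k}\times\R^k$. We give a short, self-contained proof of their theorem. After one use of H\"older's inequality in $y''$, it suffices to integrate the elementary inequality
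\[
u^{1/p}v^{1/r}\leq uv+\psi(u)+\psi(v),\qquad \psi(t)=\min\{t^{1+\epsilon},t^{1-\epsilon}\}.
\]
No maximal function, interpolation, rearrangement, or decomposition into level sets is involved. The classical Hardy--Littlewood--Sobolev inequality is not assumed; it is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq1$, $p,r>1$, and $0<\lambda<n$ be related by $1/p+1/r+\lambda/n=2$. The classical Hardy--Littlewood--Sobolev (HLS) inequality \cite{HL,Sobolev} is the estimate
\begin{equation}\label{eq-HLS}
\Big|\iint_{\R^n\times\R^n}\frac{f(x)g(y)}{|x-y|^\lambda}\,dx\,dy\Big|
\lesssim\|f\|_{L^p(\R^n)}\|g\|_{L^r(\R^n)}.
\end{equation}
Throughout, the constants hidden in $\lesssim$ and $\gtrsim$ depend only on the dimensions and the exponents. The usual proofs of \eqref{eq-HLS} go through the Marcinkiewicz interpolation theorem \cite[Chapter V]{Stein}, the maximal function \cite{Hedberg}, or the layer cake representation \cite[Theorem 4.3]{LiebLoss}. Optimal functions were shown to exist by Lieb \cite{Lieb}.

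Dou and Zhu \cite{DZ} proved an analogue of \eqref{eq-HLS} in which $g$ lives on the upper half space and $f$ on its boundary. Gluck \cite{Gluck} allowed the kernel to carry a non-negative power of the distance to the boundary. These inequalities were unified and extended by Ng\^o, Nguyen, and Nguyen \cite{NNN}, who let $f$ live on a subspace of any codimension $k$. To state their result, write $y=(y',y'')\in\R^{n-k}\times\R^k$ and
\[
|x-y|=\sqrt{|x-y'|^2+|y''|^2}\qquad\text{for }x\in\R^{n-k}.
\]
The following is \cite[Theorem 1.1]{NNN}.

\begin{theorem}[weighted HLS inequality on $\R^{n-k}\times\R^n$]\label{thm-MAIN}
Let $0\leq k<n$ and $1<p,r<+\infty$. Suppose that $\lambda>0$, that
\begin{equation}\label{eq-Beta}
\beta<
\begin{cases}
k-k/r&\text{if }\ \lambda\leq n-k,\\
n-\lambda-k/r&\text{if }\ \lambda>n-k,
\end{cases}
\end{equation}
and that the balance condition
\begin{equation}\label{eq-Balance}
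\frac{n-k}n\frac1p+\frac1r+\frac{\beta+\lambda}n=2-\frac kn
\end{equation}
holds. Then there is a sharp constant $\N\in(0,+\infty)$ for which
\begin{equation}\label{eq-MAIN}
\Big|\iint_{\R^n\times\R^{n-k}}\frac{f(x)g(y)}{|x-y|^\lambda|y''|^\beta}\,dx\,dy\Big|
\leq\N\|f\|_{L^p(\R^{n-k})}\|g\|_{L^r(\R^n)}
\end{equation}
whenever $f\in L^p(\R^{n-k})$ and $g\in L^r(\R^n)$. Conversely, if $\lambda$ and $\beta$ are real numbers for which \eqref{eq-MAIN} holds with a finite constant, then $\lambda>0$, and both \eqref{eq-Beta} and \eqref{eq-Balance} are satisfied.
\end{theorem}

Some comments on the statement are in order.
\begin{itemize}
\item If $k=0$, there is no variable $y''$ and, as in \cite{NNN}, the inequality meant is \eqref{eq-HLS}. In this case we drop the weight, put $\beta=0$, and read \eqref{eq-Beta} as $\lambda<n$.
\item The sharpness clause in \cite{NNN} is printed with the condition $0<\lambda<n$. As the authors point out, for $k\geq1$ only \eqref{eq-Beta} limits $\lambda$ from above. The converse stated here gives the exact range in every case.
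\item The sharp constant is the smallest admissible one. Whether it is attained is the subject of a separate result, \cite[Theorem 1.2]{NNN}, which we do not revisit.
\end{itemize}

Two proofs of \eqref{eq-MAIN} are given in \cite{NNN}. Both write the kernel as an integral over radii and estimate the resulting averages on balls. The first proof then uses a dyadic summation to arrive at \eqref{eq-HLS} on $\R^{n-k}$, which is quoted. The second follows Adams \cite{Adams} and ends with the Hardy--Littlewood maximal theorem.

The aim of this note is to prove Theorem \ref{thm-MAIN} using only H\"older's inequality, Tonelli's theorem, and a numerical inequality, Lemma \ref{lem-Key} below. That lemma yields the HLS inequality in the way that Young's inequality yields H\"older's: one substitutes and integrates. The idea of descending to $\R^{n-k}$ is taken from \cite{NNN}. The relation with the arguments of Hedberg and of Lieb and Loss is explained in subsection \ref{subsec-Comparison}. The note is arranged as follows.

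\tableofcontents

We write $B_R^\ell$ for the open ball of radius $R$ about the origin of $\R^\ell$, and $\omega_\ell$ for the volume of $B_1^\ell$. We also fix the notation
\[
m=n-k,\qquad q=\frac r{r-1},\qquad \gamma=\lambda+\beta-\frac kq.
\]

\section{The weighted HLS inequality on $\R^{n-k}\times\R^n$}
\label{sec-Proof}

This section contains the whole proof of Theorem \ref{thm-MAIN}. We first restate the hypotheses, then prove the inequality, and finally prove the converse.

\subsection{An equivalent form of (\ref{eq-Beta}) and (\ref{eq-Balance})}

Multiplied by $n$, the balance condition becomes $m/p+n/r+\lambda+\beta=m+n$, that is,
\begin{equation}\label{eq-gamma}
\gamma=m\Big(2-\frac1p-\frac1r\Big).
\end{equation}
In particular, it implies $\gamma>0$. For $k\geq1$, the right hand side of \eqref{eq-Beta} is the smaller of the two numbers $k/q$ and $m-\lambda+k/q$. Hence \eqref{eq-Beta} is equivalent to
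\begin{equation}\label{eq-Two}
\beta q<k\qquad\text{and}\qquad\gamma<m.
\end{equation}
For $k=0$ only the condition $\gamma<m$ is present. By \eqref{eq-gamma}, this condition says that $1/p+1/r>1$. So under the hypotheses of the theorem,
\[
\epsilon:=\min\Big\{1-\frac1p,\ 1-\frac1r,\ \frac1p+\frac1r-1\Big\}>0.
\]

\subsection{Proof of the inequality (\ref{eq-MAIN})}

For $t\geq0$ put $\psi(t)=\min\{t^{1+\epsilon},t^{1-\epsilon}\}$. For every $c\geq0$, polar coordinates and the substitution $t=c|z|^m$ give
\begin{equation}\label{eq-psi}
\int_{\R^m}\frac{\psi(c|z|^m)}{|z|^{2m}}\,dz
=c\,\omega_m\int_0^{+\infty}\frac{\psi(t)}{t^2}\,dt
=\frac{2\omega_m}\epsilon\,c.
\end{equation}

\begin{lemma}\label{lem-Key}
For all $u,v\geq0$ we have
\[
u^{1/p}v^{1/r}\leq uv+\psi(u)+\psi(v).
\]
\end{lemma}

\begin{proof}
Let $t=\max\{u,v\}$. If $u,v\geq1$, the left hand side is at most $uv$. If $u,v\leq1$, it is at most $t^{1/p+1/r}\leq t^{1+\epsilon}=\psi(t)$. Otherwise $\min\{u,v\}<1<t$, and it is at most $t^{\max\{1/p,1/r\}}\leq t^{1-\epsilon}=\psi(t)$.
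\end{proof}

To prove \eqref{eq-MAIN}, we may assume that $f,g\geq0$ and $\|f\|_{L^p(\R^m)}=\|g\|_{L^r(\R^n)}=1$. Put
\[
G(y')=\|g(y',\cdot)\|_{L^r(\R^k)},\qquad\text{so that}\quad\|G\|_{L^r(\R^m)}=1.
\]

\medskip
\noindent\textbf{Step 1}. \textit{Integration in $y''$.}

For $x\neq y'$, H\"older's inequality and the substitution $y''=|x-y'|\eta$ give
\begin{equation}\label{eq-Holder}
\int_{\R^k}\frac{g(y',y'')}{|x-y|^\lambda|y''|^\beta}\,dy''
\leq A\,\frac{G(y')}{|x-y'|^\gamma},
\qquad
A^q=\int_{\R^k}\frac{d\eta}{(1+|\eta|^2)^{\lambda q/2}|\eta|^{\beta q}}.
\end{equation}
The last integral converges at the origin because $\beta q<k$, and at infinity because $(\lambda+\beta)q=k+\gamma q>k$. If $k=0$, this step is empty: take $G=g$ and $A=1$.

\medskip
\noindent\textbf{Step 2}. \textit{Integration in $x$ and $y'$.}

Apply Lemma \ref{lem-Key} with
\[
u=f(x)^p|x-y'|^m,\qquad v=G(y')^r|x-y'|^m,
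\]
and divide by $|x-y'|^{2m}$. By \eqref{eq-gamma}, we obtain for almost every $(x,y')$
\begin{equation}\label{eq-Pointwise}
\frac{f(x)G(y')}{|x-y'|^\gamma}
\leq f(x)^pG(y')^r
+\frac{\psi\big(f(x)^p|x-y'|^m\big)}{|x-y'|^{2m}}
+\frac{\psi\big(G(y')^r|x-y'|^m\big)}{|x-y'|^{2m}}.
\end{equation}
Integrate this over $\R^m\times\R^m$. The first term on the right contributes $1$. By \eqref{eq-psi}, the integral of the second term in $y'$ is $(2\omega_m/\epsilon)f(x)^p$, and the integral of the third term in $x$ is $(2\omega_m/\epsilon)G(y')^r$. Each of these two terms therefore contributes $2\omega_m/\epsilon$. Together with \eqref{eq-Holder} and Tonelli's theorem, this gives
\begin{equation}\label{eq-Bound}
\iint_{\R^n\times\R^m}\frac{f(x)g(y)}{|x-y|^\lambda|y''|^\beta}\,dx\,dy
\leq A\Big(1+\frac{4\omega_m}\epsilon\Big).
\end{equation}
The sharp constant $\N$ is the supremum of the left hand side over all normalized $f,g\geq0$. It is finite by \eqref{eq-Bound}, and positive because the kernel is. This proves \eqref{eq-MAIN}.

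\subsection{Necessity of the conditions}

Now let $\lambda$ and $\beta$ be real, and suppose that \eqref{eq-MAIN} holds with a finite constant. Replacing $f,g$ by $f(\cdot/t),g(\cdot/t)$ multiplies the left hand side by $t^{m+n-\lambda-\beta}$ and the right hand side by $t^{m/p+n/r}$. As $t>0$ is arbitrary, the exponents agree, which is \eqref{eq-Balance}.

Next, as in \cite{NNN,Ngo}, take for $f$ the characteristic function of a ball. By duality, the function
\[
E(y)=\int_{B_2^m}\frac{dx}{|x-y|^\lambda|y''|^\beta}
\]
belongs to $L^q(\R^n)$. If $k=0$, this forces $\lambda<n$, since otherwise $E=+\infty$ on $B_2^n$; moreover $\lambda=\gamma>0$.

Let $k\geq1$, $|y'|<1$, and $0<|y''|\leq\rho\leq1$. The annulus $\{x:\rho/2<|x-y'|<\rho\}$ lies in $B_2^m$, and on it $\rho/2<|x-y|<2\rho$. Hence $E(y)\gtrsim\rho^{m-\lambda}|y''|^{-\beta}$. The choices $\rho=1$ and $\rho=|y''|$ show that both
\[
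|y''|^{-\beta}\qquad\text{and}\qquad|y''|^{m-\lambda-\beta}
\]
belong to $L^q(B_1^k)$. Thus $\beta q<k$ and $(\lambda+\beta-m)q<k$, which is \eqref{eq-Two}. Finally, $\lambda=\gamma+(k/q-\beta)>0$. The proof of Theorem \ref{thm-MAIN} is complete. \qed

\section{Discussions}

\subsection{Comparison with earlier proofs}
\label{subsec-Comparison}

Step 1 is a routine use of H\"older's inequality. In dual form it says that, for $h\geq0$,
\[
\Big\|\int_{\R^m}\frac{h(x)\,dx}{|x-y|^\lambda|y''|^\beta}\Big\|_{L^q(\R^n,\,dy)}
\leq A\,\Big\|\int_{\R^m}\frac{h(x)\,dx}{|x-y'|^\gamma}\Big\|_{L^q(\R^m,\,dy')}.
\]
Up to the constant, this is \cite[Lemma 2.2]{NNN}, the key lemma of the first proof there. So the single line \eqref{eq-Holder} replaces Lemmas 2.1 and 2.2 of that paper.

Step 2 replaces the appeal to \eqref{eq-HLS} or to the maximal theorem. It can be pictured as follows. Attach to $x$ the ball of radius $f(x)^{-p/m}$, and to $y'$ the ball of radius $G(y')^{-r/m}$. If each point lies outside the ball of the other, the integrand is at most $f(x)^pG(y')^r$. Every other pair is charged to the point with the smaller ball. By \eqref{eq-psi}, the total charge to a point is at most a constant times the value of $f^p$, respectively $G^r$, at that point.

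Two earlier ideas are related to this step. Hedberg \cite{Hedberg} also cuts the kernel at a radius that depends on the point. His radius is determined by the maximal function of $f$, and ours by the value of $f$ itself. The closest argument we know is that of Lieb and Loss \cite[Theorem 4.3]{LiebLoss}. They expand both functions and the kernel into level sets, estimate the triple integral for characteristic functions, and then split the integral over the levels by comparing the $p$-th power of one level with the $r$-th power of the other. The choice of $\max\{u,v\}$ in Lemma \ref{lem-Key} is the same comparison. Making it pointwise removes the need for level sets. We have not seen \eqref{eq-Pointwise} in the literature, although an observation this elementary may have been made before.

\subsection{An explicit bound for the sharp constant}

For $k\geq1$ the constant $A$ is a Beta integral, and \eqref{eq-Bound} reads
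\[
\N\leq\Big[\frac{k\omega_k}2\,\mathrm B\Big(\frac{k-\beta q}2,\frac{\gamma q}2\Big)\Big]^{1/q}\Big(1+\frac{4\omega_{n-k}}\epsilon\Big).
\]
Taking $k=1$ and $g$ supported in the upper half space, we obtain the inequalities of \cite{DZ,Gluck} with this non-optimal constant, in the full range found in \cite{NNN}. For $k=0$ we obtain \eqref{eq-HLS} with the constant $1+4\omega_n/\epsilon$.

\end{document}
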